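\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\IR{\mathbb R}
\newcommand\IC{\mathbb C}
\newcommand\IP{\mathbb P}
\newcommand\IQ{\mathbb Q}
\newcommand\en{\mathcal N}
\newcommand\T{\mathcal T}
\newcommand\coll{\mathcal C}
\newcommand\fA{\mathfrak A}
\newcommand\fB{\mathfrak B}
\newcommand\fC{\mathfrak C}
\newcommand\fD{\mathfrak D}
\newcommand\fL{\mathfrak L}
\newcommand\ba{\boldsymbol\alpha}
\newcommand\vz{\mathbf z}
\newcommand\vy{\mathbf y}
\newcommand\vN{\mathbf N}
\newcommand\pr{\mathrm{pr}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Lip{Lip}
\DeclareMathOperator\Log{Log}

\begin{document}
\title[Counting points of fixed degree by averaging]{Counting points of fixed degree by averaging over ideal lattices}
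\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G50; Secondary 11R04, 11H06}
\keywords{Height, Schanuel's Theorem, Arakelov class group, counting}

\begin{abstract}
We give a short, self-contained proof of Widmer's asymptotic formula for the number of points in projective $n$-space of degree $e$ over a number field of degree $m$ and of bounded adelic-Lipschitz height. The error term is unchanged, and the hypothesis $n>5e/2+4+2/(me)$ is relaxed to $n>2e+1+2/(me)$.
\end{abstract}

\maketitle

\section{Introduction}
Fix a number field $k$ of degree $m$ and an algebraic closure $\overline k$. For positive integers $e$ and $n$ let $\IP^n(k;e)$ be the set of those $P\in\IP^n(\overline k)$ whose field of definition $k(P)$ has degree $e$ over $k$. We are interested in the number $Z_H(\IP^n(k;e),X)$ of such points with absolute multiplicative Weil height $H(P)\le X$.

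For $e=1$ this number is asymptotic to $S_k(n)X^{m(n+1)}$ by a theorem of Schanuel \cite{Scha}; the constant is recalled in (\ref{SK}). For general $e$, Schmidt \cite{S1} found upper and lower bounds. Over $k=\IQ$ the asymptotics were determined by Schmidt \cite{S2} for $e=2$ and by Gao \cite{Gao} for $n>e>2$. Over any $k$, Masser and Vaaler \cite{MV} settled the case $n=1$, and Widmer \cite{W2}, relying on his paper \cite{W1}, settled the range
\begin{equation}\label{old}
n>5e/2+4+2/(me).
\end{equation}
Widmer's theorem covers all uniform adelic-Lipschitz heights and makes explicit how the error depends on the height. Later Guignard \cite{Gui} used zeta functions to reach $n>e+2$ for prime $e$; see the summary in \cite[\S1.2.3]{BDLPR}.

The purpose of this article is to prove Widmer's theorem, in its full generality, by a much shorter argument. Let $g$ be the largest proper divisor of $e$, with $g=0$ if $e=1$. Our hypothesis is
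\begin{equation}\label{new}
e=1\qquad\text{or}\qquad (e-g)(n+1)>e(e+1)+1/m.
\end{equation}
As $g\le e/2$, it holds for $n>2e+1+2/(me)$, and so in particular under (\ref{old}). For the Weil height the result reads as follows.

\begin{theorem}\label{thmintro}
Assume (\ref{new}). Then for $X\ge2$
\[
Z_H(\IP^n(k;e),X)=\Big(\sum_{[K:k]=e}S_K(n)\Big)X^{me(n+1)}+O\big(X^{me(n+1)-1}\log X\big),
\]
where the series converges and the implied constant depends only on $k,e,n$. The factor $\log X$ is needed only if $(me,n)=(1,1)$.
\end{theorem}

For example, points quadratic over $\IQ(i)$ are covered for $n\ge6$, whereas (\ref{old}) asks for $n\ge10$. We do not reach the range $n>e$ that is expected in \cite{W2}.

Like Schmidt, Gao and Widmer, we count the points with $k(P)=K$ and then sum over $K$. The difficulty is to find a summable error term. In \cite{W1} a fundamental domain for the units is cut into cells, each cell is moved to a standard position, and the successive minima of the resulting lattices are bounded through invariants $\delta_g(K/k)$. This leaves a factor $h_KR_K$ in the error. In \cite{W2} that factor is handled by the Siegel--Brauer Theorem and Silverman's discriminant inequality, the fields are counted according to each $\delta_g$, and the main terms are summed by a separate argument.

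We instead integrate over the Arakelov class group $\T$ of $K$, and we \emph{leave the error as an integral}. To each $x\in\T$ belongs a lattice, and its error is governed by one number, the length $\tau(x)$ of a shortest vector that generates $K$. The error for $K$ is thus proportional to $\int_\T\tau(x)^{-\kappa}dx$ for a certain $\kappa$. Now the identity that turned projective points into lattice points can be used a second time, in the opposite direction and in dimension one. It gives
\begin{equation}\label{idea}
\sum_K\int_\T\tau(x)^{-\kappa}\,dx\ll\sum_{P\in\IP^1(k;e)}H(P)^{-\kappa},
\end{equation}
and minimal polynomials show that the right-hand side converges. None of the steps listed in the previous paragraph is needed. In particular we never count fields or estimate a class number, regulator or discriminant. We use only textbook facts on ideals and heights, including the finiteness of the class number and Dirichlet's Unit Theorem.

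Several ingredients have a history. The identity just mentioned, Lemma \ref{unfold}, is a form of Hecke's unfolding \cite{He}. Integrals of this kind represent zeta functions of number fields in \cite{GS} and height zeta functions in \cite{Mar}; see also \cite{Gui}. Our average is a continuous version of Schmidt's partition \cite{S2}, in the spirit of Bhargava's averaging \cite{Bh}. The region in Lemma \ref{region} and the M\"obius inversion follow \cite{Scha,MV,W1}. Lemma \ref{count} is a variant of \cite[Theorem 5.4]{W1}, and the idea of exploiting the length of generating vectors comes from \cite{S2,Gao,W1}. The simplification lies in combining the one-parameter estimate of Lemma \ref{prim} with (\ref{idea}).

Section \ref{secdef} contains the definitions, Section \ref{secmain} the general theorem, and Section \ref{secproof} its proof.

\section{Adelic-Lipschitz heights}\label{secdef}
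The notions in this section are those of \cite{W1,W2}.

\subsection{Preliminaries}
Let $K$ be a number field of degree $d$ with $r$ real and $s$ complex places. The symbols $h_K,R_K,w_K,\Delta_K,\zeta_K$ stand for its class number, regulator, number of roots of unity, discriminant and zeta function. A place $v$ has completion $K_v$ and local degree $d_v$, and $|\cdot|_v$ extends the usual real or $p$-adic absolute value. All ideals are non-zero. For a fractional ideal $\fD$ and finite $v$ put $|\fD|_v=\max_{\alpha\in\fD}|\alpha|_v$, so that $\prod_{v\nmid\infty}|\fD|_v^{d_v}=N\fD^{-1}$.

Identifying $\IC$ with $\IR^2$, we have $K_\infty=\prod_{v\mid\infty}K_v=\IR^d$. The diagonal embedding $\sigma:K\to K_\infty$ is applied to vectors coordinatewise. The lattice $\sigma(\fD)$ has determinant $2^{-s}|\Delta_K|^{1/2}N\fD$. Lattices always have full rank.

\subsection{Systems on a number field}
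A subset of $\IR^j$ is in $\Lip(j,M,L)$ if it is covered by the images of $M$ maps $[0,1]^{j-1}\to\IR^j$ with euclidean Lipschitz constant $L$. An \emph{adelic-Lipschitz system} $\en$ of dimension $n$ on $K$ assigns to each place $v$ a continuous function $N_v:K_v^{n+1}\to\{|\omega|_v;\omega\in K_v\}$, subject to the following conditions.
\begin{itemize}
\item[(i)] $N_v$ vanishes only at $\mathbf 0$, and $N_v(\omega\vz)=|\omega|_vN_v(\vz)$ for $\omega\in K_v$.
\item[(ii)] There are $M\ge1$ and $L\ge0$ such that $\{\vz;N_v(\vz)=1\}$ is in $\Lip(d_v(n+1),M,L)$ for every infinite $v$.
\item[(iii)] For finite $v$ the function $N_v$ satisfies the ultrametric inequality.
\item[(iv)] For almost all $v$ it is the maximum norm.
\end{itemize}
By compactness each $N_v$ lies between two positive multiples of the maximum norm. Choose $c_v\le1$ in the value group of $K_v$, almost all equal to $1$, with $N_v(\vz)\ge c_v\max_i|z_i|_v$, and set
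\[
C^{fin}=\prod_{v\nmid\infty}c_v^{-d_v/d},\qquad C^{inf}=\max_{v\mid\infty}c_v^{-1},\qquad C=C^{fin}C^{inf}.
\]
One calls $C,M,L$ \emph{associated constants} of $\en$.

For a fractional ideal $\fD$ consider the group
\[
\fD_\en=\{\ba\in K^{n+1};\ N_v(\ba)\le|\fD|_v\text{ for all finite }v\}.
\]
If $\fC$ is the ideal with $|\fC|_v=c_v$ for all finite $v$, then
\begin{equation}\label{incl}
\fD_\en\subseteq(\fC^{-1}\fD)^{n+1},\qquad N\fC=(C^{fin})^d.
\end{equation}
Similarly $\fD_\en$ contains all vectors with coordinates in a suitable ideal, so $\sigma(\fD_\en)$ is a lattice. Since $(\beta\fD)_\en=\beta\fD_\en$ for $\beta\in K^*$, the number $\Delta_\en(\fD)=\det\sigma(\fD_\en)/N\fD^{n+1}$ depends only on the class of $\fD$. Let $\fD_1,\dots,\fD_{h_K}$ represent the ideal classes. Put $V_v=\vol\{\vz;N_v(\vz)<1\}$ for infinite $v$, and
\begin{equation}\label{VN}
V^{inf}=\prod_{v\mid\infty}V_v,\qquad
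V_\en=V^{inf}\,\frac{|\Delta_K|^{(n+1)/2}}{2^{s(n+1)}h_K}\sum_{j=1}^{h_K}\Delta_\en(\fD_j)^{-1}.
\end{equation}

The height of a point $P\in\IP^n(K)$ with coordinate vector $\ba$ is
\[
H_\en(P)=\prod_vN_v(\ba)^{d_v/d}.
\]
The \emph{standard system} has the maximum norm at every place. For it $H_\en=H$ and $V_\en=2^{r(n+1)}\pi^{s(n+1)}$. For any system,
\begin{equation}\label{lower}
H_\en(P)\ge H(P)/C\ge1/C.
\end{equation}

\subsection{Heights on $\IP^n(k;e)$}
Let $\coll_e$ be the set of extensions $K\subseteq\overline k$ of $k$ of degree $e$. Then $\IP^n(k;e)$ is partitioned into the sets
\[
\IP^n(K/k)=\{P\in\IP^n(K);\ k(P)=K\},\qquad K\in\coll_e.
\]
A \emph{uniform} adelic-Lipschitz system $\en$ of dimension $n$ on $\coll_e$, with associated constants $C_\en,M_\en,L_\en$, is a family of systems $\en_K$ of dimension $n$ on the fields $K\in\coll_e$, each admitting associated constants $C\le C_\en$, $M\le M_\en$, $L\le L_\en$. It defines a height on $\IP^n(k;e)$ by $H_\en(P)=H_{\en_{k(P)}}(P)$. The standard systems form such a family, with constants depending only on $n$.

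\section{The main result}\label{secmain}
We write $Z_\en(\mathcal P,X)$ for the number of $P\in\mathcal P$ with $H_\en(P)\le X$. Schanuel's constant is
\begin{equation}\label{SK}
S_K(n)=\frac{h_KR_K}{w_K\zeta_K(n+1)}\left(\frac{2^r(2\pi)^s}{\sqrt{|\Delta_K|}}\right)^{n+1}(n+1)^{r+s-1},
\end{equation}
and for a field $K$ carrying the system $\en_K$ we put
\begin{equation}\label{DK}
D_K=2^{-r(n+1)}\pi^{-s(n+1)}V_{\en_K}S_K(n).
\end{equation}

\begin{theorem}\label{main}
Assume (\ref{new}). Let $\en$ be a uniform adelic-Lipschitz system of dimension $n$ on $\coll_e$ with associated constants $C_\en,M_\en,L_\en$, and let
\[
A_\en=M_\en^{me}\big(C_\en(L_\en+1)\big)^{me(n+1)-1}.
\]
Then $D_\en=\sum_{K\in\coll_e}D_K$ is finite, and for all $X>0$
\[
Z_\en(\IP^n(k;e),X)=D_\en X^{me(n+1)}+O\big(A_\en X^{me(n+1)-1}\fL\big).
\]
Here $\fL=1$, except that $\fL=\log\max\{2,2C_\en X\}$ if $(me,n)=(1,1)$. The implied constant depends only on $k,e,n$.
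\end{theorem}

This contains \cite[Theorem 3.1]{W2}, where $e=1$ or (\ref{old}) is assumed. For the standard systems $D_K=S_K(n)$, which gives Theorem \ref{thmintro}.

\section{Proof of the main result}\label{secproof}
Throughout we write
\[
d=me,\qquad \ell=d(n+1),\qquad \kappa=m(e-g)(n+1)-1\ge1.
\]
Until Subsection \ref{secsum} we fix $K\in\coll_e$ and a system $\en$ on $K$ with associated constants $C,M,L$. We do not yet assume (\ref{new}), and the constants implied by $O$ and $\ll$ depend only on $d$ and $n$.

\subsection{Preliminaries}
Let $\|\cdot\|$ be the maximum of the moduli of all real and complex coordinates of a vector in $K_\infty^j$, and let $B(R)$ be the closed ball of radius $R$ about the origin. For a lattice $\Gamma$ put $\nu_\Gamma(T)=|\Gamma\cap B(T)|$. Taking differences shows that a set of diameter at most $T$ contains at most $\nu_\Gamma(T)$ points of any translate of $\Gamma$. If $W$ is a real subspace of dimension at most $i$, then $W\cap B(R)$ is covered by $\ll(1+R/T)^i$ such sets. Hence
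\begin{equation}\label{cover}
|\Gamma\cap W\cap B(R)|\ll(1+R/T)^i\,\nu_\Gamma(T)\qquad(R,T>0).
\end{equation}
In particular $\nu_\Gamma(2T)\ll\nu_\Gamma(T)$.

Let $q=r+s-1$ and $\Sigma=\{(u_v)_{v\mid\infty}\in\IR^{q+1};\sum u_v=0\}$. Omitting one coordinate identifies $\Sigma$ with $\IR^q$ and gives it a Lebesgue measure $du$, which is a unit mass if $q=0$. Put $\eta(u)=(\exp(u_v/d_v))_{v\mid\infty}$. Every $y\in(0,\infty)^{q+1}$ is uniquely of the form $t\eta(u)$ with $t>0$ and $u\in\Sigma$, and then $t=\prod y_v^{d_v/d}$. For $\beta\in K^*$ define $\Log\beta\in\Sigma$ by
\[
(|\beta|_v)_{v\mid\infty}=|N_{K/\IQ}\beta|^{1/d}\eta(\Log\beta).
\]
By Dirichlet's Unit Theorem, $\Log$ maps the units onto a lattice in $\Sigma$, with kernel of order $w_K$. A fundamental cell $\mathcal F$ of this lattice has measure $R_K$.

Let $G$ be the group of pairs $x=(\fD,u)$ of a fractional ideal and an element of $\Sigma$, with the product of counting measure and $du$. To $x$ we attach an embedding and two lattices:
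\[
\sigma_x=N\fD^{-1/d}\,\eta(u)\,\sigma,\qquad \Lambda(x)=\sigma_x(\fD),\qquad \Lambda_\en(x)=\sigma_x(\fD_\en).
\]
Note that $\det\Lambda_\en(x)=\Delta_\en(\fD)$. A non-zero $z=\sigma_x(\alpha)\in\Lambda(x)$ has $\|z\|\ge1$, because $\prod|z_v|^{d_v}=|N_{K/\IQ}\alpha|/N\fD\ge1$.

We call a vector $\sigma_x(\ba)$ \emph{primitive} if $\ba\ne\mathbf 0$ and the ratios of the coordinates of $\ba$ generate $K$ over $k$. A superscript $\pr$ selects the primitive vectors of a set. Define
\[
\tau(x)=\min\{\|\vz\|;\ \vz\in\Lambda(x)^{n+1}\text{ primitive}\}\ge1.
\]
As an infimum of countably many continuous functions of $u$, this is measurable.

An element $\beta\in K^*$ acts on $G$ by the translation $\beta x=(\beta^{-1}\fD,u+\Log\beta)$. At each infinite place $\sigma_{\beta x}(\ba)$ and $\sigma_x(\beta\ba)$ differ only by a scalar of modulus one. So $\tau$, like the lattice sums below, is a function on the quotient $\T=G/K^*$, the \emph{Arakelov class group}. We give $\T$ the translation invariant measure
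\[
\int_\T\Phi(x)\,dx=\frac1{w_K}\sum_{j=1}^{h_K}\int_{\mathcal F}\Phi(\fD_j,u)\,du.
\]
The translates of $\{\fD_1,\dots,\fD_{h_K}\}\times\mathcal F$ by $K^*$ cover $G$ exactly $w_K$ times. Thus for measurable $\varphi\ge0$ on $G$,
\begin{equation}\label{weil}
\int_\T\sum_{\beta\in K^*}\varphi(\beta x)\,dx=\int_G\varphi(x)\,dx.
\end{equation}
The error term for $K$ will be expressed through the finite quantity
\[
E_K=\int_\T\tau(x)^{-\kappa}\,dx.
\]

\subsection{Four preparatory lemmas}
The first lemma passes between projective points and lattice points. For $\vz\in K_\infty^{n+1}$ write $\vN(\vz)=(N_v(\vz_v))_{v\mid\infty}$. The letter $\fB$ always runs over the integral ideals of $K$.

\begin{lemma}[Unfolding]\label{unfold}
For every measurable $f\ge0$ on $(0,\infty)^{q+1}$,
\[
\int_\T\sum_{\vz\in\Lambda_\en(x)^\pr}f(\vN(\vz))\,dx
=\sum_{P\in\IP^n(K/k)}\sum_\fB\int_\Sigma f\big(H_\en(P)N\fB^{1/d}\eta(u)\big)\,du.
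\]
\end{lemma}
\begin{proof}
Fix $P$ and a coordinate vector $\ba\in K^{n+1}$. For $x=(\fD,u)$ let $\varphi(x)=f(\vN(\sigma_x\ba))$ if $\ba\in\fD_\en$, and $\varphi(x)=0$ otherwise. The vector $\beta\ba$ contributes $\varphi(\beta x)$ to the sum on the left. By (\ref{weil}) the total contribution of $P$ is therefore $\int_G\varphi$.

Let $\fA$ be the fractional ideal with $|\fA|_v=N_v(\ba)$ for all finite $v$. Then $\vN(\sigma\ba)=H_\en(P)N\fA^{1/d}\eta(u_0)$ for some $u_0\in\Sigma$. Moreover $\ba\in\fD_\en$ if and only if $\fD=\fA\fB^{-1}$ with $\fB$ integral, and in that case
\[
\vN(\sigma_x\ba)=H_\en(P)N\fB^{1/d}\eta(u+u_0).
\]
Integrate over $u$, and sum over $\fB$ and $P$.
\end{proof}

All lattice points will be counted in dilates of the compact set
\[
S_0=\{\vz\in K_\infty^{n+1};\ \vN(\vz)=t\eta(u)\text{ for some }(t,u)\in[0,1]\times[0,1]^q\},
\]
whose definition does not involve the units.

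\begin{lemma}\label{region}
We have $\vol S_0=(n+1)^qV^{inf}$. There is an $R_0\ll C^{inf}(L+1)$ such that $S_0\subseteq B(R_0)$ and $\partial S_0$ is in $\Lip(\ell,2dM^d,R_0)$.
\end{lemma}
\begin{proof}
By homogeneity, $y_v=N_v(\vz_v)^{d_v(n+1)}$ carries Lebesgue measure on $K_v^{n+1}$ to $V_v\,dy_v$. The substitution $\log y_v=(n+1)(d_v\log t+u_v)$ gives $\prod_v dy_v=(n+1)^q\ell\,t^{\ell-1}dt\,du$, and the volume follows. Clearly $\|\vz\|\ll C^{inf}$ on $S_0$.

By continuity of $\vN$, a point of $S_0$ with $(t,u)$ in the open cube $(0,1)^{q+1}$ is an interior point. So every boundary point has the form
\[
\big(t\,\eta(u)_v\,\phi_v(\xi_v)\big)_{v\mid\infty},\qquad \xi_v\in[0,1]^{d_v(n+1)-1},
\]
where $(t,u)$ lies on one of the $2(q+1)$ faces of the cube, and $\phi_v$ is one of the $M$ maps from (ii) whose image meets $\{N_v=1\}$. This gives at most $2(q+1)M^{q+1}\le2dM^d$ maps in $q+\sum_v(d_v(n+1)-1)=\ell-1$ variables. Each $\phi_v$ has Lipschitz constant $L$ and hence size $\ll C^{inf}+L$. The factor $t\eta(u)_v$ has size and Lipschitz constant $\ll1$. So the products have Lipschitz constant $\ll C^{inf}+L$.
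\end{proof}

In the next two lemmas $S\subseteq B(R)$ is any compact subset of $K_\infty^{n+1}=\IR^\ell$ whose boundary is in $\Lip(\ell,M',R)$, where $R>0$ and $M'\ge1$.

\begin{lemma}\label{count}
For every lattice $\Gamma\subseteq\IR^\ell$ and every $T>0$,
\[
\frac{\vol S}{\det\Gamma}=O\big(M'(R/T)^{\ell-1}\nu_\Gamma(T)\big)+
\begin{cases}0&\text{if }R<T,\\ |\Gamma\cap S|&\text{if }R\ge T.\end{cases}
\]
\end{lemma}
\begin{proof}
The left-hand side is the mean of $|(\Gamma+\vy)\cap S|$ over $\vy\in\IR^\ell/\Gamma$. Applied to $B(T/2)$, this remark gives $\vol B(T/2)/\det\Gamma\le\nu_\Gamma(T)$. Hence $\vol S/\det\Gamma\le(2R/T)^\ell\nu_\Gamma(T)$, which settles the case $R<T$.

Let $R\ge T$. Let $\lambda$ be the least radius such that $\Gamma\cap B(\lambda)$ spans $\IR^\ell$, and let $\rho$ be the point of $[T,R]$ nearest to $\lambda$. Every class modulo $\Gamma$ contains a $\vy$ with $\|\vy\|\le\ell\lambda$. We claim that
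\begin{equation}\label{diff}
\big|\,|(\Gamma+\vy)\cap S|-|\Gamma\cap S|\,\big|\ll M'(R/\rho)^{\ell-1}\nu_\Gamma(\rho).
\end{equation}
If $\rho<\lambda$, then $\rho=R$, and both counts are at most $\nu_\Gamma(2R)\ll\nu_\Gamma(\rho)$. Suppose $\rho\ge\lambda$. If $\gamma\in\Gamma$ and exactly one of $\gamma$, $\gamma+\vy$ lies in $S$, then $\gamma$ is within distance $\ell\rho$ of $\partial S$. On dividing $[0,1]^{\ell-1}$ into $\lceil R/\rho\rceil^{\ell-1}$ equal cubes, we see that this neighbourhood of $\partial S$ is covered by $\ll M'(R/\rho)^{\ell-1}$ sets of diameter at most $\rho$. This proves (\ref{diff}).

It remains to show that $\nu_\Gamma(\rho)\ll(\rho/T)^{\ell-1}\nu_\Gamma(T)$. We may suppose $\rho>T$. Then $\rho\le\lambda$, so $\Gamma\cap B(\rho/2)$ lies in a hyperplane. The bound now follows from $\nu_\Gamma(\rho)\ll\nu_\Gamma(\rho/2)$ and (\ref{cover}).
\end{proof}

The choice $T=\tau(x)$ turns this into a count of primitive vectors, valid for all $R$.

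\begin{lemma}\label{prim}
For $x\in G$ and every lattice $\Gamma\subseteq\Lambda(x)^{n+1}$,
\[
|\Gamma^\pr\cap S|=\frac{\vol S}{\det\Gamma}+O\big(M'R^{\ell-1}\tau(x)^{-\kappa}\big).
\]
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(x)$ and $\tau=\tau(x)$. For non-zero $z=\sigma_x(\alpha)\in\Lambda$ let $U(z)$ be the union of the sets $\sigma_x(F\alpha)$ over all fields $k\subseteq F\subsetneq K$; it is empty if $e=1$. A non-primitive vector with a coordinate $z$ has all its coordinates in $U(z)$. There are at most $2^e$ fields $F$, as each is determined by the set of $k$-embeddings of $K$ fixing it pointwise. Each $\sigma_x(F\alpha)$ spans a real space of dimension at most $mg$. Since $\nu_\Lambda(1/2)=1$, we get from (\ref{cover})
\begin{equation}\label{sub}
|\Lambda\cap U(z)\cap B(Y)|\ll Y^{mg}\qquad(Y\ge1).
\end{equation}

If $z,z'\in\Lambda\cap B(\tau/2)$ and $z\ne0$, then $(z,z',0,\dots,0)$ is too short to be primitive, so $z'\in U(z)$. Whether or not such a $z$ exists, we conclude that
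\[
\nu_\Lambda(\tau)\ll\nu_\Lambda(\tau/2)\ll\tau^{mg}.
\]
As $\nu_\Gamma(\tau)\le\nu_\Lambda(\tau)^{n+1}$, the error in Lemma \ref{count} with $T=\tau$ is
\begin{equation}\label{err}
\ll M'(R/\tau)^{\ell-1}\tau^{mg(n+1)}=M'R^{\ell-1}\tau^{-\kappa}.
\end{equation}

If $R<\tau$, then $\Gamma^\pr\cap S$ is empty and we are done. If $R\ge\tau$, we must discard the non-primitive vectors of $\Gamma\cap S$. Apart from the zero vector, we count them by choosing one non-zero coordinate and applying (\ref{sub}) to the others. By (\ref{cover}) their number is
\[
\ll\nu_\Lambda(R)R^{mgn}\ll(R/\tau)^d\tau^{mg}R^{mgn}=(R/\tau)^{d+mgn}\tau^{mg(n+1)}.
\]
Since $g<e$ we have $d+mgn\le\ell-1$, so this is absorbed by (\ref{err}).
\end{proof}

\subsection{Counting in a single field}
Put $Z(X)=Z_\en(\IP^n(K/k),X)$ and $A=M^d(C(L+1))^{\ell-1}$.

\begin{proposition}\label{field}
We have $D_K\ll ACE_K$, and for all $X>0$
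\[
Z(X)=D_KX^\ell+O(AE_KX^{\ell-1}\fL_K).
\]
Here $\fL_K=1$, except that $\fL_K=\log\max\{2,2CX\}$ if $(d,n)=(1,1)$.
\end{proposition}
\begin{proof}
In Lemma \ref{unfold} take for $f$ the characteristic function of the set $\{t\eta(u);\ 0<t\le X,\ u\in[0,1]^q\}$. This gives
\begin{equation}\label{I}
I(X):=\int_\T|\Lambda_\en(x)^\pr\cap XS_0|\,dx=\sum_\fB Z(XN\fB^{-1/d}).
\end{equation}
For $x=(\fD,u)$ let $x'=(\fC^{-1}\fD,u)$. By (\ref{incl}) we have $\sigma_{x'}=C^{fin}\sigma_x$ and $C^{fin}\Lambda_\en(x)\subseteq\Lambda(x')^{n+1}$. Apply Lemma \ref{prim} to this sublattice and to $S=C^{fin}XS_0$. By Lemma \ref{region} we can take $M'=2dM^d$ and $R\ll C(L+1)X$, so
\[
|\Lambda_\en(x)^\pr\cap XS_0|=\frac{(n+1)^qV^{inf}}{\Delta_\en(\fD)}X^\ell+O\big(AX^{\ell-1}\tau(x')^{-\kappa}\big).
\]
We integrate over $\T$. By (\ref{VN}), (\ref{SK}) and (\ref{DK}), the coefficient of $X^\ell$ becomes
\[
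(n+1)^qV^{inf}\frac{R_K}{w_K}\sum_{j=1}^{h_K}\Delta_\en(\fD_j)^{-1}=\zeta_K(n+1)D_K.
\]
As $x\mapsto x'$ is a translation of $\T$, we obtain
\begin{equation}\label{Iasy}
I(X)=\zeta_K(n+1)D_KX^\ell+O(AE_KX^{\ell-1})\qquad(X>0).
\end{equation}

By (\ref{lower}), both $Z(X)$ and $I(X)$ vanish for $X<1/C$. Taking $X=1/(2C)$ in (\ref{Iasy}) yields $D_K\ll ACE_K$. Also the sum in (\ref{I}) has only finitely many non-zero terms, so M\"obius inversion gives
\[
Z(X)=\sum_\fB\mu(\fB)\,I(XN\fB^{-1/d}).
\]
If $(d,n)\ne(1,1)$, insert (\ref{Iasy}) for every $\fB$. The main terms add up to $D_KX^\ell$. The errors add up to $O(AE_KX^{\ell-1})$, because $(\ell-1)/d\ge3/2$ and $\zeta_K(3/2)\le\zeta(3/2)^d$. If $(d,n)=(1,1)$, insert (\ref{Iasy}) only for $N\fB\le CX$, the other terms being zero. Then
\[
|Z(X)-D_KX^2|\ll AE_KX\sum_{b\le CX}\frac1b+D_KX^2\sum_{b>CX}\frac1{b^2}\ll AE_KX\fL_K,
\]
since the last sum is $\ll1/(CX)$ and $D_K\ll ACE_K$.
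\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secsum}
From now on implied constants may depend on $k,e,n$. For $e=1$ the theorem is Proposition \ref{field} with $K=k$, because $E_k$ does not depend on the system.

Let $e>1$, so that (\ref{new}) says $\kappa>me(e+1)$. Apply Proposition \ref{field} to each $\en_K$, noting that $A\le A_\en$ and $C\le C_\en$. Both the convergence of $\sum D_K$ and the asymptotic formula follow once we show that
\[
\sum_{K\in\coll_e}E_K<\infty,
\]
for this sum depends only on $k,e,n$.

Fix $K$ and $x$, and let $(z_0,\dots,z_n)=\sigma_x(\ba)\in\Lambda(x)^{n+1}$ be primitive of norm $\tau(x)$. We may assume $\alpha_0\ne0$. Two distinct $k$-embeddings of $K$ differ on some $\alpha_i/\alpha_0$, so they agree on $\sum_{i=1}^nt^i\alpha_i/\alpha_0$ for at most $n$ integers $t$. Hence this element generates $K$ over $k$ for some integer $0\le t\le ne^2$. The pair $(z_0,\sum_{i=1}^nt^iz_i)\in\Lambda(x)^2$ is then primitive of norm $\ll\tau(x)$. Therefore
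\[
\tau(x)^{-\kappa}\ll\sum_{\vz\in(\Lambda(x)^2)^\pr}\|\vz\|^{-\kappa}.
\]
Integrate over $\T$, and use Lemma \ref{unfold} for the standard system of dimension one, with $f(y)=\|y\|^{-\kappa}$. We find
\[
E_K\ll\zeta_K(\kappa/d)\int_\Sigma\|\eta(u)\|^{-\kappa}du\sum_{P\in\IP^1(K/k)}H(P)^{-\kappa}.
\]
Here $\zeta_K(\kappa/d)\le\zeta(3)^d$. The integral is $\ll1$, because $\sum u_v=0$ implies $\log\|\eta(u)\|\gg\max_v|u_v|$. Summing over $K$ gives (\ref{idea}), that is,
\[
\sum_{K\in\coll_e}E_K\ll\sum_{P\in\IP^1(k;e)}H(P)^{-\kappa}.
\]

Finally, send $P=(1:\theta)\in\IP^1(k;e)$ to the point $Q\in\IP^e(k)$ formed by the coefficients of the minimal polynomial of $\theta$ over $k$. This map is at most $e$-to-one. Let $\theta_1,\dots,\theta_e$ be the conjugates of $\theta$. At any place $v$ of the splitting field the coefficients are bounded by $\prod_j\max\{1,|\theta_j|_v\}$, times $2^e$ if $v$ is infinite. Conjugates have equal height, so $H(Q)\le2^eH(P)^e$. Thus
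\[
\sum_{P\in\IP^1(k;e)}H(P)^{-\kappa}\ll\sum_{Q\in\IP^e(k)}H(Q)^{-\kappa/e}.
\]
By the case of degree one, already proved, $\IP^e(k)$ has $\ll X^{m(e+1)}$ points of height at most $X$. Since $\kappa/e>m(e+1)$, the last series converges. This proves Theorem \ref{main}. \qed

\end{document}
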